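\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbf Z}
\newcommand{\parte}[1]{\par\smallskip\noindent{\rm #1)}\ }

\title{Sharp lower bounds for the Laplacian with zero magnetic field\\
on planar domains with any number of holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the first magnetic Neumann eigenvalue of a planar domain
with convex holes and a closed potential. Colbois and Savo proved a bound which
is linear in the ratio of the minimal to the maximal width when there is one
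hole, and of fourth order in that ratio when there are several. We prove a
linear bound for any number of holes, with no shape factor and with the optimal
constant. We then replace the maximal width by the area, and the smallest flux
by the distance of the whole flux vector to the integer lattice. This second
bound is uniform in the number of holes, has the right order in all its
parameters, and is positive exactly when the eigenvalue is. For Aharonov--Bohm
operators with many poles, we show that the dependence on the ratio of the
widths is logarithmic, again with the optimal constant.
\end{abstract}

\noindent{\it AMS classification}: 58J50, 35P15.\\
{\it Keywords}: magnetic Laplacian, lowest eigenvalue, perforated domains,
Poincar\'e inequality.

\section{Introduction}

\subsection{Definitions and state of the art}

We consider planar domains of the form
$$
\Omega=F\setminus(\bar G_1\cup\dots\cup\bar G_n),\qquad n\geq1.
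$$
Here $F$ is a bounded domain, and the holes $G_j$ are non-empty open convex
sets whose closures are disjoint and contained in $F$. Unless we say otherwise
$F$ is convex. No smoothness is assumed. Given a smooth, real, closed one-form
$A$, we put $\nabla^Au=\nabla u-iuA^\sharp$ and
$$
\lambda_1(\Omega,A)=\inf_{u\neq0}
\frac{\int_\Omega\abs{\nabla^Au}^2}{\int_\Omega\abs u^2}.
$$
The infimum is over the locally Lipschitz complex functions in $L^2(\Omega)$.
It does not change if only functions smooth in $\Omega$ are used, and in the
proofs of lower bounds $u$ will be such a function, of finite energy. This
number is the lowest eigenvalue of the magnetic Laplacian with magnetic Neumann
conditions.

By gauge invariance it depends on $A$ only through the fluxes
$\Phi_j=\frac1{2\pi}\oint A$ around the holes. We write
$$
d_j=d(\Phi_j,\Z),\qquad \gamma=\min_jd_j,\qquad
\delta=\Big(\sum_{j=1}^nd_j^2\Big)^{1/2},
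$$
so that $\delta$ is the distance from $(\Phi_1,\dots,\Phi_n)$ to $\Z^n$. By
\cite{Sh,HHHO}, one has $\lambda_1(\Omega,A)>0$ if and only if $\delta>0$.

The {\it minimal width} $\beta$ is the least distance between two components of
$\bd\Omega$. The {\it maximal width} $B$ is the supremum of the lengths of the
segments in $\Omega$ which leave a hole in a normal direction. For $n=1$,
Colbois and Savo proved in \cite{CS1} that
$\lambda_1\geq4\pi^2\abs{\bd F}^{-2}(\beta/B)^2\gamma^2$. The main theorem of
their paper \cite{CS2} makes the dependence on $\beta/B$ linear, which is the
correct order:
\begin{equation}\label{old1}
\lambda_1(\Omega,A)\geq\frac{\pi^2}{8}\,
\frac{\abs F^2}{\abs{\bd F}^2\,({\rm diam}\,F)^4}\,\frac\beta B\,\gamma^2
\qquad(n=1).
\end{equation}
If $\beta$ is less than the injectivity radius of $\bd F$, they obtain the
better coefficient $\pi^2/\abs{\bd F}^2$. For several holes they prove
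\begin{equation}\label{old2}
\lambda_1(\Omega,A)\geq\frac{\pi^2}{2(\abs{\bd F}+2\pi B)^2}\,
\frac{\beta^4}{B^4}\,\gamma^2,
\end{equation}
and they expect that the exponent $4$ can be lowered. Later work deals mostly
with upper bounds \cite{CS3,MPS} and with asymptotics \cite{FRS}. We know of no
published improvement of \eqref{old1} or \eqref{old2}.

These estimates lose information in three ways. The coefficient in \eqref{old1}
degenerates when $F$ is thin. The linear dependence is lost when $n\geq2$.
Finally, \eqref{old2} gives nothing as soon as one flux is an integer. The
results below remove all three losses.

\subsection{A linear lower bound for any number of holes}

Let $\rho_j=d(\cdot,G_j)$. We measure the widths of $\Omega$ by
\begin{equation}\label{bR}
b=\min\Big\{\min_jd(G_j,\bd F),\ \tfrac12\min_{j\neq k}d(G_j,G_k)\Big\},
\qquad R=\sup_{x\in\Omega}\min_j\rho_j(x).
\end{equation}
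Thus $b$ is the largest width of a system of disjoint collars around the holes,
and $R$ is the covering radius of the holes. For convex $F$ one has
$b\geq\beta/2$ and $R\leq B$; if moreover $n=1$, then $b=\beta$ and $R=B$.

We call $\Omega$ {\it starlike} if every shortest segment from a point of
$\Omega$ to $\bigcup\bar G_j$ lies in $F$. This always holds when $F$ is
convex.

\begin{theorem}\label{one}
Let $\Omega$ be starlike, with any number of holes and with $F$ not necessarily
convex. Let $L$ be the perimeter of the convex hull of $F$. Then
\begin{equation}\label{main}
\lambda_1(\Omega,A)\geq\frac{4\pi^2}{L^2}\,\frac bR\,\gamma^2 .
\end{equation}
In this class of domains the bound is optimal for each value of $b/R$ and of
$\gamma$. If $F$ is convex, it gives
\begin{equation}\label{mainconvex}
\lambda_1(\Omega,A)\geq\frac{c_n}{\abs{\bd F}^2}\,\frac\beta B\,\gamma^2,
\qquad c_1=4\pi^2,\quad c_n=2\pi^2\ \text{ for all }n\geq2.
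\end{equation}
\end{theorem}

Inequality \eqref{mainconvex} contains \eqref{old1}, its variant under the
injectivity radius assumption, and \eqref{old2}. The constant $c_1$ is optimal.
It cannot be kept for two holes: the best constant in \eqref{mainconvex} valid
for all $n$ lies between $2\pi^2$ and $32$, and we do not determine it.

The proof also allows one to replace $L$ by $\max_j\abs{\bd G_j}+2\pi R$, which
does not involve the size of $F$. We note that the case of a smooth convex
annulus can be extracted from the foliation used in \cite[Section 3]{CS1}, by
combining Steps 1 and 3 there pointwise. That method needs the length and the
slope of the outer boundary. Ours needs neither, and this is why it applies to
many holes.

\subsection{A lower bound in terms of the area and of all the fluxes}

One would like to replace $\gamma$ in \eqref{main} by $\max_jd_j$. This is
false, whatever the constant (see Section \ref{ex2}). It becomes true if the
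area is used in place of $RL$.

\begin{theorem}\label{two}
Let $F$ be convex.

\parte a For any number of holes and any fluxes,
\begin{equation}\label{area}
\lambda_1(\Omega,A)\geq\frac{2\pi^2\beta}{\abs\Omega\,\abs{\bd F}}
\Big(\frac{\delta}{1+16\,\delta}\Big)^2
\geq\frac{\beta}{15\,\abs\Omega\,\abs{\bd F}}\,\min\{1,\delta^2\}.
\end{equation}
The constant $2\pi^2$ is optimal. For every $n$ and all $d_1,\dots,d_n$, the
bound is attained up to a universal factor.

\parte b Let $n=1$, and define the {\rm mean width}
$\bar B=\max\{\beta,\abs\Omega/\abs{\bd F}\}$. Then
\begin{equation}\label{mean}
\lambda_1(\Omega,A)\geq\frac{4\sin^2(\pi\Phi_1)}{\abs{\bd F}^2}\,
\frac{\beta}{\bar B},
\end{equation}
and the coefficient $4\sin^2(\pi\Phi_1)$ is optimal for every flux.
\end{theorem}

We do not claim that the number $16$ is optimal. Since $\bar B\leq B$ and
$4\sin^2(\pi\Phi_1)\geq16\gamma^2$, part b) also contains \eqref{old1}. It can
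be better than \eqref{mainconvex} by an arbitrarily large factor. For example,
if $F$ is a thin triangle and the hole is an inner parallel set of $F$, then
$\beta/\bar B=1$ while $\beta/B$ is small.

Part a) cannot be proved by cutting $\Omega$ into annuli, since some of them may
carry no flux. We prove instead a Poincar\'e inequality on the whole domain. In
particular, the first positive eigenvalue of the ordinary Neumann Laplacian
satisfies
\begin{equation}\label{poincare}
\lambda_2(\Omega,0)\geq\frac{\beta}{4\,\abs\Omega\,\abs{\bd F}}
\end{equation}
for any number of convex holes. This is a counterpart for perforated domains of
the Payne--Weinberger inequality \cite{PW}. For a disk with circular holes, a
bound with a non-explicit constant is in \cite[Theorem 5.1]{CH}.

\subsection{A lower bound for Aharonov--Bohm operators with many poles}

Let $\mathcal P=\{p_1,\dots,p_n\}\subset F$. As in \cite{CS2}, we define
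$\lambda_1(F\setminus\mathcal P,A)$ as the lower limit, for $\eta\to0$, of the
first eigenvalue of $F$ minus the disks of radius $\eta$ centered at the poles.
The numbers $b$ and $R$ are given by \eqref{bR} with $p_j$ in place of $G_j$.
The bound in \cite[Theorem 3]{CS2} is quadratic both in the flux and in the
ratio of the widths. Both dependences can be improved.

\begin{theorem}\label{three}
If $F$ is convex, then
$$
\lambda_1(F\setminus\mathcal P,A)\geq
\frac{2\gamma}{R^2\big(1+\gamma\log(R/b)\big)} .
$$
The bound is asymptotically sharp as $\gamma\to0$ with $b=R$, and as $b/R\to0$
with $\gamma>0$ fixed.
\end{theorem}

For one pole of flux $\frac12$ approaching the boundary of a fixed domain, the
logarithmic rate was found by Felli, Roychowdhury and Siclari \cite{FRS}. For
the maximal $\epsilon$-nets studied in \cite{CS3} one has $b\geq\epsilon/2$ and
$R\leq2\epsilon$. Theorem \ref{three} then gives $\gamma/(4\epsilon^2)$ in
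place of the bound $\gamma^2/(64\epsilon^2)$ obtained there.

\smallskip

The three theorems are proved in Sections 2, 3 and 4. We use freely the
pointwise diamagnetic inequality, and the monotonicity of the perimeter of
convex sets under inclusion.

\section{Proof of Theorem \ref{one}}

We use the partition of \cite[Section 3]{CS2}, and then estimate each piece in
a new way. The tangential derivative is used only in the collar of width $b$.
The rest of the piece is reached through the normal derivative. Combining an
estimate on closed curves with one along rays goes back to Laptev and Weidl
\cite{LW}. The point here is that the normal contribution is absorbed by the
difference between $L$ and the lengths of the curves in the collar.

\subsection{A lemma on closed curves}

The following two inequalities are standard.

\begin{lemma}\label{loop}
Let $c\subset\Omega$ be a closed Lipschitz curve with length $l$, unit tangent
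$T$ and flux $\Phi$. Then
$$
\int_c\abs{\nabla^A_Tu}^2\geq\frac{4\pi^2d(\Phi,\Z)^2}{l^2}\int_c\abs u^2,
\qquad
\int_c\abs{\nabla^A_Tu}^2\geq\frac{4\sin^2(\pi\Phi)}{l}\max_c\abs u^2 .
$$
\end{lemma}

\begin{proof}
Parametrize $c$ by arc length from a maximum point of $\abs u$, and put
$v(s)=u(c(s))\exp(-i\int_0^sA(T))$. Then $\abs{v'}=\abs{\nabla_T^Au}$ and
$v(l)=e^{-2\pi i\Phi}v(0)$. The first inequality follows by expanding $v$ in
the functions $e^{2\pi i(m-\Phi)s/l}$, $m\in\Z$. The second follows from
$\abs{v(l)-v(0)}^2\leq l\int\abs{v'}^2$.
\end{proof}

\subsection{Reduction to one hole}

\begin{prop}\label{cell}
Let $G$ be a bounded open convex set and $\rho=d(\cdot,G)$. Let $V$ be an open
set with
$$\{0<\rho<b\}\subseteq V\subseteq\{0<\rho\leq R\}.$$
Assume that $V$ contains the shortest segment from each of its points to
$\bar G$, foot excluded. Let $A$ be closed on $V$, with flux $\Phi$ around $G$,
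and let $L$ be the perimeter of the convex hull of $V$. Then
$$
\lambda_1(V,A)\geq\frac{4\pi^2}{L^2}\,\frac bR\,d(\Phi,\Z)^2 .
$$
\end{prop}

This implies \eqref{main}. Indeed, let
$$
\Omega_j=\{x\in\Omega:\rho_j(x)<\rho_k(x)\text{ for all }k\neq j\}.
$$
At a point where $\rho_j=\rho_k$ the two gradients differ, because
$\bar G_j\cap\bar G_k=\emptyset$. So the disjoint sets $\Omega_j$ cover
$\Omega$ up to a null set. Let $x\in\Omega_j$, and let $y$ be on the shortest
segment from $x$ to $\bar G_j$. Then $y\in F$, and for $k\neq j$
$$
\rho_j(y)=\rho_j(x)-\abs{x-y}<\rho_k(x)-\abs{x-y}\leq\rho_k(y).
$$
Hence Proposition \ref{cell} applies to $\Omega_j$, with $b$ and $R$ as in
\eqref{bR}. The convex hull of $\Omega_j$ has perimeter at most
$\min\{L,\abs{\bd G_j}+2\pi R\}$. We apply the proposition to the restrictions
of $u$ and sum over $j$.

\subsection{Preparatory results}

It suffices to prove Proposition \ref{cell} with $G$ replaced by its
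$\eta$-neighborhood, and then to let $\eta\to0$. So we assume that $\bd G$ is
$C^{1,1}$ and that $u$ is smooth up to $\bd G$. We may also assume
$R=\sup_V\rho$.

Let $\ell=\abs{\bd G}$, let $s$ be arc length on $\bd G$, and let $k(s)\geq0$
be the curvature. In the normal coordinates $(s,t)$, with $t=\rho$, the area
element is $(1+kt)\,ds\,dt$ and
$$
V=\{0<t<r(s)\},\qquad b\leq r(s)\leq R.
$$
The curve $\{\rho=t\}$ has length $\ell_t=\ell+2\pi t$. We set
$$
p=2\pi b,\qquad q=L-\ell-p,\qquad
\Lambda=\ell^2+\tfrac43\ell p+\tfrac12p^2,\qquad
H=\frac{R^2}2\log\frac Rb+\frac{b^2}6 .
$$

\begin{lemma}\label{ray}
Let $b\leq r\leq R$. For a locally Lipschitz function $f$ on $[0,r)$ put
$f_0=\frac1b\int_0^bf\,dt$ and $f_1=\frac2{b^2}\int_0^bf\,t\,dt$. Then
$$
\int_0^r(f-f_m)^2\,t^m\,dt\leq H\int_0^rf'^2\,t^m\,dt,\qquad m=0,1,
$$
whenever the right-hand side is finite.
\end{lemma}

\begin{lemma}\label{geom}
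The following inequalities hold.

\parte a $\displaystyle\int_0^\ell k\,(r-b)\,ds\leq q$.

\parte b $\displaystyle\Lambda+\tfrac53q\ell+\tfrac54qp+\frac{\pi^2b}{R}H
\leq L^2$.
\end{lemma}

Both lemmas are proved in Section \ref{lemmas}.

\subsection{Proof of Proposition \ref{cell}}

Assume $d=d(\Phi,\Z)>0$, and let $f=\abs u$. For $0<t<b$ define
$$
\tau(t)=\frac1{4\pi^2d^2}\int_{\rho=t}\abs{\nabla_T^Au}^2 ,
$$
and put $\mathcal T=\int_0^b\tau\,dt$ and $\mathcal N=\int_V(\bd_tf)^2$. The
tangential and normal directions are orthogonal, so
\begin{equation}\label{split}
4\pi^2d^2\,\mathcal T+\mathcal N\leq\int_V\abs{\nabla^Au}^2 .
\end{equation}
Lemma \ref{loop} and the inequality $\sin\pi d\geq2d$ give, for $0<t<b$,
\begin{equation}\label{leaf}
\int_0^\ell f^2(1+kt)\,ds\leq\ell_t^2\,\tau(t),\qquad
\max_sf(s,t)^2\leq\frac{\pi^2}4\,\ell_t\,\tau(t).
\end{equation}

Let $f_0(s)$ and $f_1(s)$ be the means of $f(s,\cdot)$ defined in Lemma
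\ref{ray}. We compare $f$ with $f_0$ for the measure $ds\,dt$, and with $f_1$
for the measure $kt\,ds\,dt$. The triangle inequality and Lemma \ref{ray} yield
\begin{equation}\label{tri}
\norm f_{L^2(V)}\leq\sqrt I+\sqrt{H\mathcal N},\qquad
I=\int_0^\ell\Big(rf_0^2+\frac{kr^2}2f_1^2\Big)ds .
\end{equation}
Since $r\leq R$, Lemma \ref{geom}a gives
$$
I\leq R\int_0^\ell\Big(f_0^2+\frac{kb}2f_1^2\Big)ds+\frac{Rq}2\sup_sf_1^2 .
$$
One computes $\frac1b\int_0^b\ell_t^2\,dt\leq
\frac2{b^2}\int_0^bt\,\ell_t^2\,dt=\Lambda$. By the Cauchy--Schwarz inequality,
$$
f_0^2\leq\frac\Lambda b\int_0^b\frac{f^2}{\ell_t^2}\,dt,\qquad
\frac b2f_1^2\leq\frac\Lambda b\int_0^b\frac{f^2\,t}{\ell_t^2}\,dt .
$$
By the first inequality in \eqref{leaf}, the integral in the bound for $I$ is
therefore at most $\Lambda\mathcal T/b$. The second inequality in \eqref{leaf}
gives
$$
f_1^2\leq\frac{\pi^2}{b^4}\Big(\int_0^bt\sqrt{\ell_t\tau}\,dt\Big)^2
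\leq\frac{\pi^2}b\Big(\frac\ell3+\frac p4\Big)\mathcal T .
$$
As $\pi^2<10$, we obtain
$I\leq\frac Rb(\Lambda+\frac53q\ell+\frac54qp)\,\mathcal T$.

We insert this in \eqref{tri}, and apply the Cauchy--Schwarz inequality
together with \eqref{split}:
$$
\int_V\abs u^2\leq
\Big(\frac Rb\cdot\frac{\Lambda+\frac53q\ell+\frac54qp}{4\pi^2d^2}+H\Big)
\int_V\abs{\nabla^Au}^2 .
$$
Since $4d^2\leq1$, Lemma \ref{geom}b shows that the bracket is at most
$RL^2/(4\pi^2d^2b)$. \qed

\subsection{Proof of Lemmas \ref{ray} and \ref{geom}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{ray}]
Let $\nu_m(t)=(1-(t/b)^{m+1})_+$. Then
$$
f(x)-f_m=\int_0^r\big(\mathbf 1_{t<x}-\nu_m(t)\big)f'(t)\,dt .
$$
By the Cauchy--Schwarz inequality, the assertion holds with $H$ replaced by
$$
H_m=\int_0^r\!\!\int_0^r\big(\mathbf 1_{t<x}-\nu_m(t)\big)^2(x/t)^m\,dx\,dt .
$$
Direct integration gives
$$
H_0=\frac{r^2}2-\frac{2rb}3+\frac{b^2}3,\qquad
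H_1=\frac{r^2}2\log\frac rb-\frac{r^2}8+\frac{b^2}4 .
$$
Using $r\geq b$ and $\log(r/b)\geq1-b/r$, we see that both are at most
$\frac{r^2}2\log\frac rb+\frac{b^2}6\leq H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{geom}]
Let $C$ be a compact convex set containing $\{\rho\leq b\}$. If $x\in\bd C$ has
foot $x_0\in\bd G$ and $\nu$ is an outer unit normal at $x$, then
$\scal{x-x_0}\nu\geq b$. So the normal rays of $G$ are uniformly transversal to
$\bd C$, which is therefore a Lipschitz graph $t=\hat r(s)\geq b$. Its length is
\begin{equation}\label{length}
\abs{\bd C}=\int_0^\ell\sqrt{(1+k\hat r)^2+\hat r'^2}\,ds .
\end{equation}
If $C$ is the closed convex hull of $V$, then $\hat r\geq r$. Hence
$L\geq\int(1+kr)\,ds=\ell+p+\int k(r-b)\,ds$, which is a).

Now let $C$ be the convex hull of $\{\rho\leq b\}$ and of a point of $\bar V$
where $\rho=R$. Then $\hat r$ takes both values $b$ and $R$, and $C$ contains a
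segment of length $R+b$. With \eqref{length} and Minkowski's inequality, we get
\begin{equation}\label{Lbounds}
L^2\geq(\ell+p)^2+4(R-b)^2,\qquad L\geq2(R+b).
\end{equation}
Let $S=L^2-\Lambda-\frac53q\ell-\frac54qp$. Substituting $L=\ell+p+q$, one
checks that
$$
S=\tfrac16\big(L^2-(\ell+p)^2\big)+\tfrac{12}{25}pL+\tfrac{14}{75}\ell p
+\big(\tfrac1{50}p^2-\tfrac{19}{300}pq+\tfrac56q^2\big).
$$
The last quadratic form is positive definite. So \eqref{Lbounds} gives
$S\geq\frac23(R-b)^2+6b(R+b)$. With $K=R/b\geq1$, this reads
$$
\frac S{bR}\geq\frac{2K}3+\frac{14}3+\frac{20}{3K}.
$$
On the other hand $\log K\leq K/8+\log8-1\leq K/8+1.08$, so that
$$
\frac{\pi^2H}{R^2}\leq5\log K+\frac5{3K}\leq\frac{5K}8+\frac{27}5+\frac5{3K}.
$$
The difference of the two right-hand sides is
$\frac K{24}+\frac5K-\frac{11}{15}\geq\sqrt{5/6}-\frac{11}{15}>0$. Thus
$S\geq\pi^2bH/R$, which is b).
\end{proof}

\subsection{Examples showing sharpness}\label{ex1}

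{\bf Optimality of \eqref{main}.} Let $G_1$ be the unit disk and
$A=\gamma\,d\theta$, with $0<\gamma\leq\frac12$. Let $F$ be the disk of radius
$1+R$ minus the $N$ slits $\{\theta=\theta_m,\ \abs x\geq1+b\}$, where
$\theta_m=2\pi m/N$. For $\theta_m\leq\theta<\theta_{m+1}$ put
$$
u=\exp\big(i\gamma\chi(x)(\theta-\theta_m)\big),\qquad
\chi(x)=\min\{1,N(\abs x-1-b)_+\}.
$$
Then $\abs{\nabla^Au}\leq\gamma$ where $\chi=0$, and $\nabla^Au=0$ where
$\chi=1$. In the remaining layer, of area $O(1/N)$, it is bounded independently
of $N$. Hence $\limsup_{N\to\infty}\lambda_1\leq\gamma^2b/R$.

The right-hand side of \eqref{main} is $(1+R)^{-2}\gamma^2b/R$, so it remains
to let $R\to0$ with $b/R$ fixed. When $b=R$ there are no slits and $F$ is
convex, which shows that $c_1$ is optimal.

\medskip\noindent
{\bf Channels.} Suppose that $\Omega$ contains disjoint horizontal rectangles
$Q_m$, of length $l$ and width $\beta$, whose horizontal sides lie on
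$\bd\Omega$. Let $A=2\pi\alpha_m\,dx/l$ in $Q_m$ and $A=0$ elsewhere. This form
is gauge equivalent, through a Lipschitz function, to a smooth closed form with
the same fluxes. We have
\begin{equation}\label{channels}
\lambda_1\leq\frac{4\pi^2\beta\sum\alpha_m^2}{l\,\abs\Omega},\qquad
\lambda_1\leq\frac{4\beta\sum\sin^2(\pi\alpha_m)}
{l\,\abs{\Omega\setminus\bigcup Q_m}} .
\end{equation}
For the first bound take $u=1$. For the second, replace this function in $Q_m$
by $e^{2\pi i\alpha_mx/l}\big(1+(e^{-2\pi i\alpha_m}-1)x/l\big)$, where
$x\in(0,l)$ is the coordinate along $Q_m$.

\medskip\noindent
{\bf Two holes.} Let $F=(0,1)\times(-\epsilon,\epsilon)$ and
$\beta=\epsilon^2$. Take the hole $(\beta,1-\beta)\times(\beta/2,\beta)$ and
its mirror image in the horizontal axis. Put $\alpha=\frac12$ in the channel
between them, so that $\gamma=\frac12$. As $\epsilon\to0$ we have
$B\sim\epsilon$ and $\abs{\bd F}\to2$, while \eqref{channels} gives
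$\lambda_1\leq(2+o(1))\beta/\epsilon$. So for $n=2$, \eqref{mainconvex} fails
with any constant larger than $32$.

\section{Proof of Theorem \ref{two}}

In this section $F$ is convex, $L=\abs{\bd F}$ and $\rho_0=d(\cdot,\bd F)$. The
main step for part a) is to compare the means of a function over any two disks
in $\Omega$ of diameter about $\beta$. For each direction we join the center of
a disk to the outer boundary by a path which is monotone in that direction, and
then we average over the directions.

Monotone paths among convex obstacles are a known tool in computational
geometry \cite{ACM}. Averaging over paths is a classical way to bound an
effective resistance \cite{LP}. Our individual paths may be long, but a path
can advance slowly at a given point only for a small set of directions. This is
what makes the estimate independent of $n$.

\subsection{Preparatory results}

Fix $0<h<\beta/2$, and let $D(y)$ be the open disk of center $y$ and radius
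$h$. Put
$$
C_j=\{\rho_j<h\},\qquad F'=\{x\in F:\rho_0\geq h\},\qquad
X=F'\setminus\bigcup_{j=1}^nC_j,\qquad U=\bigcup_{y\in X}D(y).
$$
The sets $C_j$ are convex with $C^{1,1}$ boundary. Their closures are disjoint
and lie in the interior of the convex set $F'$. Note that
$\Omega\cap F'\subseteq U\subseteq\Omega$. Since $F$ contains the
$2h$-neighborhood of $G_j$, we have
\begin{equation}\label{Lh}
L\geq\ell_j+4\pi h,\qquad\text{where }\ell_j=\abs{\bd G_j}.
\end{equation}
Let $f\in H^1(\Omega)$ be real and locally Lipschitz, and let $\bar f(y)$ be
its mean on $D(y)$. Given a number $E\geq\int_\Omega\abs{\nabla f}^2$, we set
$$
\eps=\Big(\frac{LE}{2h}\Big)^{1/2}.
$$

\begin{lemma}\label{means}
There is a constant $c$ such that $\abs{\bar f(y)-c}\leq\eps$ for all $y\in X$.
\end{lemma}

\begin{lemma}\label{rest}
Let $g=(\abs{f-c}-\eps)_+$. Then
$$
\int_Ug^2\leq7h^2E\qquad\text{and}\qquad\int_\Omega g^2\leq\eps^2\abs\Omega .
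$$
\end{lemma}

\subsection{Proof of \eqref{poincare} and \eqref{area}}

Since $\abs{f-c}\leq\eps+g$, Lemma \ref{rest} gives
\begin{equation}\label{fc}
\norm{f-c}_{L^2(\Omega)}\leq2\eps\abs\Omega^{1/2}.
\end{equation}
Letting $h\to\beta/2$, we obtain \eqref{poincare}.

Now assume $\delta>0$, and take $f=\abs u$ and
$E=\int_\Omega\abs{\nabla^Au}^2$. It remains to bound $c$. Define
$$
W=\frac{4\pi^2d_j^2}{L(\ell_j+\pi h)}\quad\text{on }C_j\setminus\bar G_j,
\qquad W=0\quad\text{elsewhere}.
$$
By \eqref{Lh},
$$
(\ell_j+2\pi h)^2\leq(\ell_j+4\pi h)(\ell_j+\pi h)\leq L(\ell_j+\pi h).
$$
Lemma \ref{loop}, applied to the curves $\{\rho_j=t\}$ with $0<t<h$, therefore
gives $\int Wf^2\leq E$. The collar $C_j\setminus\bar G_j$ lies in $U$ and has
area $h(\ell_j+\pi h)$. Hence
$$
M:=\int W=\frac{4\pi^2\delta^2h}L,\qquad W\leq\frac M{\pi h^2}.
$$
We take the norm of $\abs c\leq f+\eps+g$ in $L^2(W\,dx/M)$. By Lemma
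\ref{rest}, and since $E=2h\eps^2/L\leq\eps^2/(2\pi)$,
$$
\abs c\leq\sqrt{\frac EM}+\eps+\sqrt{\frac{7E}\pi}
\leq\Big(\frac1{\sqrt2\,\pi\delta}+\frac85\Big)\eps .
$$
Together with \eqref{fc} and $\frac{18}5\sqrt2\,\pi<16$, this gives
$$
\int_\Omega\abs u^2\leq
\Big(\frac1{\sqrt2\,\pi\delta}+\frac{18}5\Big)^2\eps^2\abs\Omega
\leq\frac{(1+16\delta)^2}{2\pi^2\delta^2}\cdot\frac{\abs\Omega L}{2h}\,E .
$$
Letting $h\to\beta/2$ proves the first inequality in \eqref{area}. The second
holds because $2\pi^2/17^2>1/15$. \qed

\subsection{Monotone paths and the proof of Lemma \ref{means}}

Let $\Gamma=\bd X=\bd F'\cup\bigcup_j\bd C_j$. Let $T$ be a unit tangent field
on $\Gamma$ and $\nu$ the outer unit normal of $X$; both are defined almost
everywhere.

\medskip\noindent
{\bf Step 1: the length of $\Gamma$ in a disk.} We claim that every disk $D$ of
radius $h$ satisfies
\begin{equation}\label{density}
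\abs{\Gamma\cap D}\leq6\pi h .
\end{equation}
From each point of $\Gamma\cap D$ draw the segment of length $h/2$ in the
direction $\nu$. These segments are disjoint, since they lie on distinct normal
rays of $G_j$ inside $C_j$, or on distinct normal rays of $F'$ outside $F'$.
The curvature of $\bd C_j$ is at most $1/h$ and $F'$ is convex. So they sweep
an area at least
$$
\abs{\Gamma\cap D}\int_0^{h/2}(1-t/h)\,dt=\tfrac38h\,\abs{\Gamma\cap D}.
$$
They lie in a disk of radius $3h/2$, and \eqref{density} follows.

\medskip\noindent
{\bf Step 2: the paths.} Let $e_\theta=(\cos\theta,\sin\theta)$, and call
$\scal x{e_\theta}$ the height of $x$. We discard the countably many $\theta$
for which $\Gamma$ contains a segment orthogonal to $e_\theta$. Then each
component of $\Gamma$ consists of two arcs along which the height is strictly
increasing. Let $P(\theta)$ be the highest point of $F'$.

Fix $y\in X$. We define a path $c_\theta$ in $X$, starting at $y$, by the
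following rules.
\begin{itemize}
\item Move straight in the direction $e_\theta$ as long as this is possible in
$X$.
\item If stopped on $\bd C_j$, slide upwards along $\bd C_j$ to the first point
where the tangent is parallel to $e_\theta$, and resume the straight motion.
At the lowest point of $\bd C_j$, choose the counterclockwise arc.
\item If stopped on $\bd F'$, slide upwards along $\bd F'$ and end at
$P(\theta)$.
\end{itemize}
The height increases strictly, so $c_\theta$ is injective. A slide on $\bd C_j$
can end at only two points. Hence the path reaches $P(\theta)$ after finitely
many steps. The construction is Borel in $\theta$. On all the sliding arcs we
have $\scal{e_\theta}\nu\geq0$.

We define
$$
c=\frac1{2\pi}\int_0^{2\pi}\bar f(P(\theta))\,d\theta ,
$$
which does not depend on $y$.

\medskip\noindent
{\bf Step 3: averaging over the directions.} For $x\in\Gamma$, let $I_\pm(x)$
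be the set of $\theta$ for which $c_\theta$ slides through $x$ with velocity
$\pm T$. Put
$$
m=\abs{I_+}-\abs{I_-},\qquad
v=\int_{I_+\cup I_-}\abs{\scal{e_\theta}T}\,d\theta .
$$
The set $I_\pm$ lies in the quarter circle where $\scal{e_\theta}\nu\geq0$ and
$\pm\scal{e_\theta}T\geq0$. Hence
$v\geq\int_0^{\abs{I_\pm}}\sin t\,dt\geq\frac4{\pi^2}\abs{I_\pm}^2$ for both
signs, and so
\begin{equation}\label{key}
m^2\leq\frac{\pi^2}4\,v .
\end{equation}

Let $\sigma$ be the measure obtained by integrating, over
$\theta\in(0,2\pi)$, the arc length of the straight parts of $c_\theta$. With
$ds$ denoting arc length on $\Gamma$, set
$$
\mu=\sigma+\abs m\,ds,\qquad\omega=\sigma+v\,ds .
$$
The measure $\omega$ records the height gained by the paths. By Cauchy's
formula for the perimeter, its total mass is
\begin{equation}\label{mass}
\omega(X)=\int_0^{2\pi}\scal{P(\theta)-y}{e_\theta}\,d\theta
=\abs{\bd F'}\leq L .
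\end{equation}
Inside a disk $D$ of radius $h$ each path gains height at most $2h$, so
$\sigma(D)\leq4\pi h$. By \eqref{density} and \eqref{key},
$$
\mu(D)\leq\sqrt{4\pi h}\,\sqrt{\sigma(D)}
+\frac\pi2\sqrt{6\pi h}\,\Big(\int_{\Gamma\cap D}v\,ds\Big)^{1/2}.
$$
Therefore $\mu(D)^2\leq(4+\frac32\pi^2)\,\pi h\,\omega(D)$. Integrating over
the center of $D$ and using \eqref{mass}, we get
\begin{equation}\label{energy}
\int_{\mathbf R^2}\mu(D(z))^2\,dz\leq\big(4+\tfrac32\pi^2\big)\pi^2h^3L .
\end{equation}

\medskip\noindent
{\bf Step 4: conclusion.} For $x\in X$ let $Y(x)$ be the mean of $\nabla f$ on
$D(x)$. The translates $c_\theta+z$ with $\abs z<h$ lie in $\Omega$.
Integrating $\nabla f$ along almost all of them and averaging in $z$, we find
$$
\bar f(P(\theta))-\bar f(y)=\int_{c_\theta}\scal Y{\dot c_\theta}.
$$
We integrate this in $\theta$. The sliding arcs contribute
$\int_\Gamma m\scal YT\,ds$. Hence
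$$
2\pi\abs{c-\bar f(y)}\leq\int\abs Y\,d\mu
\leq\frac1{\pi h^2}\int_\Omega\abs{\nabla f(z)}\,\mu(D(z))\,dz .
$$
By the Cauchy--Schwarz inequality and \eqref{energy},
$$
\abs{c-\bar f(y)}^2\leq\Big(\frac1{\pi^2}+\frac38\Big)\frac{LE}h\leq\eps^2 ,
$$
and the lemma is proved. \qed

\subsection{Proof of Lemma \ref{rest}}

Extend $\nabla f$ by zero outside $\Omega$. Let $x\in D(y)$ with $y\in X$. By
Lemma \ref{means},
$$
g(x)\leq\abs{f(x)-\bar f(y)}\leq\frac1{\pi h^2}\int_{D(y)-x}\int_0^1
\abs z\,\abs{\nabla f(x+tz)}\,dt\,dz .
$$
The mean of $\abs z^2$ on $D(y)-x$ is at most $3h^2/2$, so that of $\abs z$ is
at most $h\sqrt{3/2}$. By the Cauchy--Schwarz inequality,
$$
g(x)^2\leq\frac{\sqrt{3/2}}{\pi h}\int_{\abs z<2h}\int_0^1
\abs z\,\abs{\nabla f(x+tz)}^2\,dt\,dz .
$$
Integrating over $x\in U$ gives
$\int_Ug^2\leq\frac{16}3\sqrt{3/2}\,h^2E\leq7h^2E$.

The rest of $\Omega$ lies in $F\setminus F'$. We treat it by means of the
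convex curves $\Sigma_t=\{x\in F:\rho_0=t\}$, which lie in $\Omega$ for
$0<t<2h$. As $F$ contains a disk of radius $2h$, the curve $\Sigma_t$ encloses
a copy of $F$ scaled by $1-t/(2h)$. Thus
$(1-t/(2h))L\leq\abs{\Sigma_t}\leq L$, and in particular
\begin{equation}\label{strip}
\abs\Omega\geq hL,\qquad\abs{\bd F'}\geq L/2 .
\end{equation}

Let $0<t<h$ and $y\in\bd F'$. A shortest segment from $y$ to $\bd F$ meets
$\Sigma_t$ at a point of $D(y)$, whose nearest point in $F'$ is $y$. So the
projection onto $F'$, which is $1$-Lipschitz, maps $\Sigma_t\cap U$ onto
$\bd F'$. Hence $\abs{\Sigma_t\cap U}\geq L/2$.

On $\Sigma_t$ write $g=\min g+(g-\min g)$. The second term vanishes at some
point, so Wirtinger's inequality applies to it. For almost every $t\in(0,h)$ we
get
$$
\norm g_{L^2(\Sigma_t)}\leq\sqrt2\,\norm g_{L^2(\Sigma_t\cap U)}
+\frac L\pi\norm{\nabla f}_{L^2(\Sigma_t)} .
$$
Since $\Omega\cap F'\subseteq U$, the co-area formula, Minkowski's inequality
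and \eqref{Lh} give
$$
\norm g_{L^2(\Omega)}\leq\sqrt2\,\norm g_{L^2(U)}+\frac L\pi\sqrt E
\leq\Big(4h+\frac L\pi\Big)\sqrt E\leq\frac{2L}\pi\sqrt E .
$$
Finally $L^2E\leq2\eps^2\abs\Omega$ by \eqref{strip}, and $8<\pi^2$. \qed

\subsection{Proof of \eqref{mean}}

Let $n=1$ and $a=\bar BL/\beta$, so that $a\geq L$ and $a\beta\geq\abs\Omega$.
We fill $\Omega$ with convex curves which move at speed at least $1$ and sweep
area at rate at most $a$. For $0\leq t\leq\beta$ and $s\geq t$, consider the
convex set
$$
K(t,s)=\{x\in\bar F:\rho_0\geq\beta-t,\ \rho_1\leq s\}.
$$
Its area is continuous in $s$, and is at least $\abs F-L(\beta-t)$ for large
$s$. So we can define
$$
s(t)=\min\{s\geq t:\abs{K(t,s)}\geq\abs F-a(\beta-t)\},\qquad K_t=K(t,s(t)).
$$
Then $K_0=\bar G_1$ and $K_\beta=\bar F$. Since $K(t,t)=\{\rho_1\leq t\}$, we
have
$$
\abs{K_t}=\max\big\{\abs{\{\rho_1\leq t\}},\ \abs F-a(\beta-t)\big\},
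$$
which is an $a$-Lipschitz function of $t$.

Let $t<t+\eta\leq\beta$. The points of $K_{t+\eta}$ at distance at least $\eta$
from its boundary belong to $K(t,s(t+\eta)-\eta)$. They fill an area at least
$\abs{K_{t+\eta}}-\eta L\geq\abs F-a(\beta-t)$. Hence
$s(t)\leq s(t+\eta)-\eta$, and $K_{t+\eta}$ contains the closed
$\eta$-neighborhood of $K_t$.

It follows that $\psi(x)=\inf\{t:x\in K_t\}$ is $1$-Lipschitz on $\bar F$. The
sets $K_t$ are convex and their area is continuous, so $\{\psi=t\}=\bd K_t$ for
$0<t<\beta$. This is a curve in $\Omega$ around the hole, of length at most
$L$. The image of the area measure of $\Omega$ under $\psi$ is at most $a\,dt$.
Lemma \ref{loop} and the co-area formula now give
$$
4\sin^2(\pi\Phi_1)\int_\Omega\abs u^2
\leq4a\sin^2(\pi\Phi_1)\int_0^\beta\max_{\psi=t}\abs u^2\,dt
\leq aL\int_\Omega\abs{\nabla^Au}^2\abs{\nabla\psi}.
$$
Since $\abs{\nabla\psi}\leq1$ and $aL=\bar BL^2/\beta$, this proves
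\eqref{mean}. \qed

\subsection{Examples showing sharpness}\label{ex2}

In the first three examples $F$ is a rectangle with base $(0,1)$. The holes
$G_1,\dots,G_n$ are rectangles with base $(\beta,1-\beta)$, stacked from the
bottom, with a channel of width $\beta$ below each of them.

\medskip\noindent
{\bf The constant $2\pi^2$.} Let the holes have height $\beta$, and let $F$
have height $(2n+1)\beta$. In the $n+1$ channels put $\alpha_m=(-1)^md/2$, with
$0<d\leq\frac12$. The fluxes are $\pm d$, so $\delta^2=nd^2$. As $\beta\to0$ we
have $L\to2$, and \eqref{channels} gives
$$
\lambda_1\leq\Big(\frac{n+1}n+o(1)\Big)\frac{2\pi^2\beta}{\abs\Omega L}\,
\delta^2 .
$$
Taking $n$ large and then $d$ small shows that $2\pi^2$ cannot be increased,
even if $16$ is replaced by another constant.

\medskip\noindent
{\bf The order of \eqref{area}.} Let $F$ be the unit square. Let $G_n$ have
height at least $\frac14$, and leave above it a room
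$(0,1)\times(1-\kappa,1)$, with $(n+2)\beta\leq\kappa\leq\frac14$. Then
$\kappa\leq\abs\Omega\leq2\kappa$.

Given $\frac12\geq d_1\geq\dots\geq d_n\geq0$, put
$\alpha_j=\sum_{k\geq j}(-1)^kd_k$ in the channel below $G_j$. Then
$\abs{\Phi_j}=d_j$ and $\abs{\alpha_j}\leq d_j$, so \eqref{channels} gives
$\lambda_1\leq5\pi^2\beta\delta^2/\abs\Omega$.

Next take the function which equals $1$ in the room and decreases linearly to
$0$, over a length $\frac14$, along the two vertical sides of $G_n$. It gives
$\lambda_1\leq16\beta/\abs\Omega$. The two bounds together match \eqref{area}
up to a universal factor.

\medskip\noindent
{\bf The largest flux cannot be used in \eqref{main}.} In the last example take
$n=1$, $d_1=\frac12$ and $\kappa=\frac14$. Fill the room with a grid of tiny
holes, of mesh comparable to $\beta$ and with zero flux. As $\beta\to0$ the
ratio $b/R$ stays bounded below, while \eqref{channels} still gives
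$\lambda_1=O(\beta)$.

\medskip\noindent
{\bf The coefficient in \eqref{mean}.} Let $F$ be the unit disk and
$G_1=\{\abs x<1-\beta,\ x_1<\cos\eta\}$, with $\eta>0$ small. The part of
$\Omega$ where $\eta<\theta<2\pi-\eta$ is a circular channel of width $\beta$.
We use the second test function of \eqref{channels}, with $\theta$ as the
coordinate along the channel, and obtain
$$
\lambda_1\leq\frac{4\sin^2(\pi\Phi_1)\,\abs{\log(1-\beta)}}
{(2\pi-2\eta)(\abs\Omega-2\pi\beta)} .
$$
As $\beta\to0$, $\abs\Omega$ has a positive limit. The ratio of this bound to
the right-hand side of \eqref{mean} then tends to $\pi/(\pi-\eta)$, which is as
close to $1$ as we wish.

\section{Proof of Theorem \ref{three}}

Assume $\gamma>0$. Remove the disks of radius $\eta<b$ around the poles, and
partition the resulting domain as in Section 2.2. In polar coordinates centered
at $p_j$, the piece $\Omega_j$ is $\{\eta<t<r(\theta)\}$, with
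$b\leq r\leq R$.

Let $f=\abs u$ and $\xi=\log t$. Lemma \ref{loop} on the circles $\eta<t<b$
gives
$$
\int_{\Omega_j}\abs{\nabla^Au}^2\geq\int_0^{2\pi}(Q_1+Q_2)\,d\theta,
$$
where
$$
Q_1=\int_{\log\eta}^{\log b}(f_\xi^2+\gamma^2f^2)\,d\xi,\qquad
Q_2=\int_{\log b}^{\log r}f_\xi^2\,d\xi .
$$
Fix $\theta$. On the interval $(\log\eta,\log b)$, the function $f^2$ exceeds
its mean by at most $2\int\abs{ff_\xi}\leq Q_1/\gamma$. So on this interval
$$
f^2\leq\kappa_\eta Q_1,\qquad
\kappa_\eta=\frac1\gamma+\frac1{\gamma^2\log(b/\eta)} .
$$
On the whole ray, therefore,
$$
f^2\leq\Big(\sqrt{\kappa_\eta Q_1}+\sqrt{Q_2\log(R/b)}\Big)^2
\leq\Big(\kappa_\eta+\log\frac Rb\Big)(Q_1+Q_2).
$$
We integrate against $t\,dt\,d\theta$ and sum over $j$:
$$
\int\abs u^2\leq\frac{R^2}2\Big(\kappa_\eta+\log\frac Rb\Big)
\int\abs{\nabla^Au}^2 .
$$
Since $\kappa_\eta\to1/\gamma$ as $\eta\to0$, the lower bound follows.

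For the sharpness, first take a disk of radius $R$ with the pole at its center,
so that $b=R$, and let $A=\gamma\,d\theta$. The function $\abs x^\gamma$ gives
$\lambda_1\leq2\gamma(1+\gamma)/R^2$.

Next take the half-disk $\{\abs x<1,\ x_2>0\}$ with the pole at $(0,b)$, so
that $R\to1$ as $b\to0$. The potential is exact on the part where
$\abs x>2b$. After a gauge transformation there, the function
$(\log(\abs x/2b))_+$ gives $\lambda_1\leq(2+o(1))/\log(1/b)$. \qed

\end{document}
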